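\documentclass{scrartcl}
\KOMAoptions{paper=letter}

\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\col}{col}

\title{A Short Proof That Recognizing $k$-inducible Digraphs is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The majority relation of $k$ linear orders is called a \emph{$k$-inducible} digraph. Brandt and Frank recently showed that it is NP-complete to recognize $3$-inducible tournaments and, more generally, $k$-inducible digraphs for any fixed $k\ge3$. We give shorter proofs of both results. For three voters, the only property of profiles we need is that the three arcs of a directed triangle are opposed by three different voters. Four kinds of triangles encode a satisfiability problem, and the pigeonhole principle, applied to nine copies of the encoding, takes the place of the rigid gadget in the original proof. For more voters, monotone subsequences take the place of grids and Ramsey's theorem for hypergraphs.
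\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that each of $k$ voters ranks a set of alternatives, and draw an arc from $x$ to $y$ whenever more than half of them put $x$ above~$y$. The digraphs obtained in this way are called \emph{$k$-inducible} \citep{BBG}. If $k$ is unrestricted, all asymmetric digraphs occur \citep{McG}. One voter yields the transitive tournaments, and two voters yield the partial orders of dimension at most two. Both classes can be recognized efficiently \citep[see][]{Yan}. The complexity of recognition for three or more voters was settled only recently, when \citet{BF} proved the following two theorems.

\begin{theorem}\label{thm:main}
It is NP-complete to decide whether a given tournament is $3$-inducible.
\end{theorem}

\begin{theorem}\label{thm:more}
Let $k\ge3$ be fixed. It is NP-complete to decide whether a given digraph is $k$-inducible. If $k$ is odd, this holds even for tournaments.
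\end{theorem}

Their proof of Theorem~\ref{thm:main}, the only one we know of, rests on two gadgets. The first is a pair of tournaments on eight alternatives, analyzed by a nine-step labeling argument and a symmetry. It makes one voter respect a prescribed ordered partition, which has $3m+1$ blocks for a formula with $m$ clauses. The second is a clause gadget on seven alternatives, which is spread over these blocks and needs a further chain of deductions about all three rankings.

We give a proof that avoids both analyses. Our encoding of the formula needs only \emph{two} blocks: some voter has to rank the clause gadgets above the variable gadgets. A satisfying assignment can then be read off from four kinds of directed triangles. Two blocks, in turn, can be enforced without a rigid gadget. We line up nine copies of the encoding and show, because three voters have only eight subsets, that the condition holds in \emph{some} copy. The only finite check that remains is a table of three profiles on six alternatives. The cost is a constant factor in size: for $n$ variables and $m$ clauses, we use $9(2n+6m+1)$ alternatives, whereas Brandt and Frank use $10m+7$. Settling for one good copy among many also gives a shorter proof of Theorem~\ref{thm:more}.

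Several ideas come from earlier work. From \citet{BF} we keep the source problem, the use of separators to constrain one voter, the representation of a truth value by the voter who moves the occurrences of a variable upward, and the padding by a fixed order and its reverse. The triangle property appears in their paper and in that of \citet{CH}. Our occurrence alternatives cut through a row of variable gadgets much as the edge candidates of \citet{Pet} cut through a row of vertex gadgets. The pigeonhole step is the classic lower bound argument for arc colorings \citep{HE}. What is new is the two-block encoding and the way in which copies enforce the blocks.

Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:copies} contains the argument with nine copies, and Section~\ref{sec:reduction} gives the encoding and completes the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:more} is proved in Appendix~\ref{app:more}.

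\section{Preliminaries}\label{sec:prelim}

A \emph{$k$-voter profile} $R=(R_1,\dots,R_k)$ consists of $k$ linear orders, or \emph{rankings}, of a finite set of alternatives. Rankings are written from top to bottom. The profile \emph{induces} the digraph in which $x\to y$ if and only if more than $k/2$ voters rank $x$ above~$y$. A profile is a certificate of $k$-inducibility, so the problems in both theorems belong to NP.

A voter \emph{opposes} the arc $x\to y$ if it ranks $y$ above~$x$, and \emph{supports} the arc otherwise. Three voters thus induce a given tournament exactly when none of its arcs has two opponents.

\begin{observation}\label{obs:triangle}
Consider three voters and a directed triangle, each arc of which has at most one opponent. Then each of its arcs has exactly one opponent, and the three opponents are distinct.
\end{observation}

\begin{proof}
Rankings are acyclic, so each voter opposes at least one of the arcs. There are three voters, and the three arcs admit at most three oppositions in total.
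\end{proof}

If the arc $x\to y$ has a unique opponent, we call this voter its \emph{color}, written $\col(x,y)$. In these terms, the triangle shows all three colors.

A voter \emph{respects} an ordered partition $(D_1,\dots,D_K)$ of a set of alternatives if it ranks all of $D_i$ above all of $D_j$ for $i<j$. The sets $D_i$ are called \emph{blocks}.

\section{Making One Voter Respect Two Blocks}\label{sec:copies}

Let $T$ be a tournament whose alternatives are partitioned into nonempty sets $Y$ and~$X$. Take nine disjoint copies $T_1,\dots,T_9$ of~$T$, with parts $Y_j$ and~$X_j$, and nine new alternatives $s_1,\dots,s_9$, the \emph{separators}. Arrange them in the row
\begin{equation}\label{eq:row}
Y_1\ s_1\ X_1\quad Y_2\ s_2\ X_2\quad\cdots\quad Y_9\ s_9\ X_9 .
\end{equation}
In the tournament $T^*$, arcs inside a copy are as in~$T$, arcs between two separators point to the left, and all other arcs point to the right.

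\begin{lemma}\label{lem:copies}
Three voters can induce $T^*$ if and only if three voters, one of whom respects $(Y,X)$, can induce~$T$.
\end{lemma}

\begin{proof}
Let three voters induce~$T^*$. We have the directed triangles
\[
s_j\to s_i\to y\to s_j\quad(i<j,\ y\in Y_j)
\qquad\text{and}\qquad
s_l\to s_j\to x\to s_l\quad(j<l,\ x\in X_j).
\]
In particular, every arc between separators has a color. Two of the nine sets
\[
S_j=\{\col(s_j,s_i): i<j\}\subseteq\{1,2,3\}
\]
coincide, say $S_j=S_l$ with $j<l$. The voter $v=\col(s_l,s_j)$ lies in $S_l=S_j$, so also $v=\col(s_j,s_i)$ for some $i<j$. By Observation~\ref{obs:triangle}, $v$ supports the other arcs of the triangles above, among them $y\to s_j$ for all $y\in Y_j$ and $s_j\to x$ for all $x\in X_j$. Hence $v$ respects $(Y_j,X_j)$, and the restriction of the profile to $T_j$ is as required.

Conversely, let $(R_1,R_2,R_3)$ induce $T$, with voter~$3$ respecting $(Y,X)$. Let voter~$h$ rank each copy according to~$R_h$, and combine the copies as follows:
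\[
1\colon\ s_9\cdots s_1\ T_1\cdots T_9,\qquad
2\colon\ T_1\cdots T_9\ s_9\cdots s_1,\qquad
3\colon\ \text{the row \eqref{eq:row}}.
\]
This induces $T$ on each copy. Voters $1$ and~$2$ both support the arcs between different copies and the arcs between separators. An arc between a separator and a copy is supported by one of these two voters and by voter~$3$.
\end{proof}

\section{The Reduction}\label{sec:reduction}

Our source problem is $2$-colorability of $3$-uniform hypergraphs, which is NP-complete \citep{Lov,GJ}. We phrase it in terms of clauses.

\begin{definition}[Monotone NAE-3SAT]
We are given variables $x_1,\dots,x_n$ and $m\ge1$ clauses, each a set of three distinct variables. An assignment $\sigma\colon\{x_1,\dots,x_n\}\to\{1,2\}$ is \emph{satisfying} if it takes both values on every clause. The task is to decide whether a satisfying assignment exists.
\end{definition}

Fix an instance, and list the variables of each clause by increasing index. A variable will be represented by an arc, whose color is its value. A clause will be represented by a directed triangle, and each variable of the clause will ban its value from one arc of that triangle. Three equal values would ban a color from the whole triangle.

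\subsection{Construction}\label{sec:construction}

The \emph{variable gadget} of $x_i$ consists of two alternatives $a_i$ and~$b_i$. The \emph{clause gadget} $Q_j$ of the $j$-th clause consists of three \emph{corners} $c_1,c_2,c_3$ and three \emph{occurrences} $z_1,z_2,z_3$, where $z_t$ is an occurrence of the $t$-th variable of the clause. We suppress the index $j$ on these alternatives and put $c_0=c_3$. The arcs inside $Q_j$ are
\[
c_{t-1}\to c_t,\qquad c_t\to z_t,\qquad z_t\to c_u\ \ (u\ne t),\qquad z_t\to z_u\ \ (t<u),
\]
for $t,u\in\{1,2,3\}$. All other arcs of the tournament $T$ point to the right in the row
\[
a_1\,b_1\ \ a_2\,b_2\ \cdots\ a_n\,b_n\ \ Q_1\ Q_2\ \cdots\ Q_m,
\]
with one exception: every occurrence of $x_i$ has arcs to $a_i$ and to all $a_l$ and $b_l$ with $l>i$.

Let $X$ be the union of the variable gadgets and $Y$ the union of the clause gadgets. For every clause and every $t$, with $x_i$ the $t$-th variable of the clause, $T$ contains the following \emph{key triangles}:
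\begin{align*}
&\text{(K1)}\quad z_t\to a_i\to b_i\to z_t, &&\text{(K3)}\quad z_t\to c_{t-1}\to c_t\to z_t,\\
&\text{(K2)}\quad z_t\to a_i\to c_t\to z_t, &&\text{(K4)}\quad c_1\to c_2\to c_3\to c_1.
\end{align*}

\subsection{Correctness}\label{sec:correctness}

We first turn an assignment into a profile and then recover an assignment from a profile.

\begin{lemma}\label{lem:complete}
Every satisfying assignment gives rise to a $3$-voter profile that induces $T$ and in which voter~$3$ respects $(Y,X)$.
\end{lemma}

\begin{table}[tb]
\centering
\begin{tabular}{@{}ccll@{}}\toprule
Values of $z_1,z_2,z_3$ & Voter & Ranking & Opposed arcs\\\midrule
$2,1,1$ & 1 & $z_2\,z_3\mid c_1\,z_1\,c_2\,c_3$ & $c_3c_1,\ c_2z_2,\ c_3z_3,\ z_1z_2,\ z_1z_3$\\
        & 2 & $z_1\mid c_2\,z_2\,c_3\,z_3\,c_1$ & $c_1c_2,\ c_1z_1,\ z_3c_2$\\
        & 3 & $c_3\,c_1\,z_1\,z_3\,c_2\,z_2$    & $c_2c_3,\ z_1c_3,\ z_2c_1,\ z_2c_3,\ z_3c_1,\ z_2z_3$\\\midrule
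$1,2,1$ & 1 & $z_1\,z_3\mid c_2\,z_2\,c_3\,c_1$ & $c_1c_2,\ c_1z_1,\ c_3z_3,\ z_2z_3$\\
        & 2 & $z_2\mid c_3\,z_3\,c_1\,z_1\,c_2$ & $c_2c_3,\ c_2z_2,\ z_1c_3,\ z_1z_2,\ z_1z_3$\\
        & 3 & $c_1\,z_1\,c_2\,z_2\,c_3\,z_3$    & $c_3c_1,\ z_2c_1,\ z_3c_1,\ z_3c_2$\\\midrule
$1,1,2$ & 1 & $z_1\,z_2\mid c_3\,z_3\,c_1\,c_2$ & $c_2c_3,\ c_1z_1,\ c_2z_2$\\
        & 2 & $z_3\mid c_1\,z_1\,c_2\,z_2\,c_3$ & $c_3c_1,\ c_3z_3,\ z_2c_1,\ z_1z_3,\ z_2z_3$\\
        & 3 & $c_2\,z_2\,c_3\,c_1\,z_1\,z_3$    & $c_1c_2,\ z_1c_2,\ z_1c_3,\ z_3c_1,\ z_3c_2,\ z_1z_2$\\\bottomrule
\end{tabular}
\caption{Three profiles on a clause gadget. The last column lists all arcs that the voter opposes, with $xy$ short for $x\to y$. No arc appears twice within a profile, so each profile induces the gadget. For $h\in\{1,2\}$, voter $h$ has the occurrences of value $h$ before the bar.}
\label{tab:clause}
\end{table}

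\begin{proof}
Let $\sigma$ be satisfying, and give every occurrence the value of its variable. Each $Q_j$ is induced by a \emph{local profile} in which voter $h\in\{1,2\}$ begins with the occurrences of value~$h$, in the order of their variables. Table~\ref{tab:clause} provides such a profile if the value $2$ appears once in the clause. If it appears twice, swap both the values and the voters $1$ and~$2$.

Start from the rankings
\[
1,2\colon\ a_1b_1\cdots a_nb_n\ Q_1\cdots Q_m,\qquad\qquad
3\colon\ Q_1\cdots Q_m\ a_1b_1\cdots a_nb_n,
\]
where each $Q_j$ is ranked as in its local profile. Then, for every~$i$, let voter $\sigma(x_i)$ \emph{lift} the set $Z_i$ of occurrences of~$x_i$: this voter removes them from their places and replaces $a_i\,b_i$ by $b_i\,Z_i\,a_i$, with $Z_i$ in any order. Voter~$3$ respects $(Y,X)$, and every arc of $T$ has at least two supporters:
\begin{itemize}
\item \emph{Inside a clause gadget.} The occurrences that a voter lifts were already at the top of its local ranking, and they keep their order. So the local profile is unchanged.
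\item \emph{Between clause gadgets.} An arc $y\to y'$ is supported by voter~$3$ and by any voter in $\{1,2\}$ that does not lift~$y'$.
\item \emph{Inside $X$.} The arc $a_i\to b_i$ is opposed only by voter $\sigma(x_i)$. Nobody opposes the others.
\item \emph{From $X$ to a corner.} Voters $1$ and~$2$ support these arcs.
\item \emph{Between $X$ and an occurrence $z$ of~$x_i$.} One of the two voters that do not lift $z$ ranks it above all of~$X$, and the other ranks it below all of~$X$. So voter $\sigma(x_i)$ decides. The members of $X$ that this voter ranks below $z$ are $a_i$ and all $a_l,b_l$ with $l>i$, as required.\qedhere
\end{itemize}
\end{proof}

The converse only involves the key triangles.

\begin{lemma}\label{lem:sound}
Suppose that, in some $3$-voter profile, voter~$3$ respects $(Y,X)$ and every arc of a key triangle has at most one opponent. Then the instance has a satisfying assignment.
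\end{lemma}

\begin{proof}
By Observation~\ref{obs:triangle}, every key triangle shows all three colors. Let $z_t$ be an occurrence of~$x_i$. The triangles (K1) and (K2) share the arc $z_t\to a_i$. Their arcs $b_i\to z_t$ and $a_i\to c_t$ lead from $X$ to $Y$ and thus have color~$3$. Their remaining arcs therefore have a common color:
\[
\col(a_i,b_i)=\col(c_t,z_t)\in\{1,2\}.
\]
Put $\sigma(x_i)=\col(a_i,b_i)$, and give arbitrary values to variables that are in no clause. By (K3), $\col(c_{t-1},c_t)\ne\sigma(x_i)$. If all three variables of a clause had the value~$h$, its triangle (K4) would miss the color~$h$. So $\sigma$ is satisfying.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The tournament $T^*$ obtained from $T$ and $(Y,X)$ has $9(2n+6m+1)$ alternatives and is computable in polynomial time. Since voters can be renamed, Lemmas~\ref{lem:copies}, \ref{lem:complete}, and~\ref{lem:sound} show that $T^*$ is $3$-inducible exactly when the instance has a satisfying assignment.
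\end{proof}

\appendix

\section{Four or More Voters}\label{app:more}

To prove Theorem~\ref{thm:more}, we keep the tournament $T$ and add $k-3$ voters that cancel out as far as parity allows. Their effect on the key triangles can be controlled with six blocks. So all we need is a counterpart of Lemma~\ref{lem:copies} for $k$ voters and a bounded number of blocks.

The \emph{margin} of $x$ over $y$, or of the arc $x\to y$, is the number of voters that rank $x$ above $y$ minus the number that rank $y$ above~$x$. We use the theorem of \citet{ES} that a sequence of $r^2$ distinct numbers has a monotone subsequence of length~$r$.

\subsection{Making All Voters Respect Their Blocks}

\begin{lemma}\label{lem:blocks}
Fix $k\ge3$ and $K\ge1$. Given a digraph $G$ on $V\neq\emptyset$ and ordered partitions $\D_1,\dots,\D_k$ of $V$ into $K$ possibly empty blocks each, one can compute in polynomial time a digraph $G^*$ that is $k$-inducible if and only if $G$ is induced by a $k$-voter profile in which each voter $t$ respects~$\D_t$. If $k$ is odd and $G$ is a tournament, then so is~$G^*$.
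\end{lemma}

The plan is to find, for each $t$, a sequence of separators that one voter ranks in increasing order and all others rank in decreasing order. We cannot tell in advance where these sequences will be, so we provide a copy of $G$ for every possibility.

\begin{proof}
Take a list of $k^2 2^k$ disjoint \emph{chains}, each consisting of new alternatives numbered $1,\dots,L$. The constant $L=L(k,K)$ is chosen in Step~1. The first $k2^k$ chains have \emph{type}~$1$, the next $k2^k$ have type~$2$, and so on. The ranking $F_t$ lists the chains one after another, in the given order if $t$ is odd and in the opposite order if $t$ is even. It ranks each chain of type $t$ increasingly and each other chain decreasingly.

A \emph{placement} assigns, for every $t$, each block of $\D_t$ to a gap between consecutive members of~$F_t$, such that later blocks get the same or lower gaps. The number of placements depends only on $k$ and~$K$. Create one copy of $V$ for each placement, and number the copies. Obtain $W_t$ from $F_t$ by inserting the $\D_t$-blocks of all copies into their gaps. Blocks in the same gap are sorted by copy and then as in~$\D_t$. Thus $W_t$ orders all pairs except those inside an inserted block. The digraph $G^*$ agrees with $G$ inside each copy, and with the majority relation of $W_1,\dots,W_k$ on all other pairs. It is computable in polynomial time, and it is a tournament if $G$ is one and $k$ is odd.

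Suppose that $(R_1,\dots,R_k)$ induces $G$ and that each $R_t$ respects $\D_t$. Ranking the inserted blocks of $W_t$ according to $R_t$ gives a ranking that equals $R_t$ on each copy. These $k$ rankings induce~$G^*$.

Conversely, let a $k$-voter profile $R$ induce~$G^*$. From now on, ``voter'' refers to~$R$. We use the following link between $R$ and the $W_t$.
\begin{itemize}[leftmargin=2.5em]
\item[$(*)$] Let $M_1,\dots,M_k$ be distinct chains in the order of the list, and let $y$ belong to a copy of~$V$. Suppose that, for every $u$, there are $p_u,q_u\in M_u$ such that $W_u$ ranks $p_u,y,q_u$ in this order. Then, for every $u$, some voter ranks $p_u,y,q_u$ in this order.
\end{itemize}
To see this, fix $u$ and $p\in M_u$. For $t\neq u$, the order $W_t$ has $y$ above $p$ exactly when it has $M_t$ above $M_u$, that is, when $t<u$ is odd or $t>u$ is even. As $t$ runs through the indices other than~$u$, the contributions to the margin of $y$ over $p$ are therefore $+1,-1,+1,\dots$, with sum $0$ or~$1$. So $y\to p$ in $G^*$ if and only if $W_u$ has $y$ above~$p$. In particular, $y\to q_u$ is an arc and $y\to p_u$ is not. Hence more than half of the voters rank $y$ above $q_u$, and at least half rank $p_u$ above~$y$. Some voter does both, which proves~$(*)$.

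\emph{Step 1: thinning the chains.} If $L$ is large enough, we can retain $K+1$ members of every chain such that every voter
\begin{enumerate}[label=(\roman*)]
\item ranks each chain increasingly or decreasingly, and
\item ranks one of any two chains entirely above the other.
\end{enumerate}
For one voter and one chain, the Erd\H{o}s--Szekeres theorem achieves (i) while keeping $r$ out of $r^2$ members. For one voter and two chains with at least $2r$ members each, a standard halving argument achieves (ii): read the ranking from the top until $r$ members of one chain have appeared, and keep these together with $r$ unread members of the other chain. Both properties survive further deletions, and the number of operations depends only on~$k$. So a suitable $L(k,K)$ exists. In what follows, chains consist of their retained members. By (ii), a voter can rank a given $y$ between two members of at most one chain. The $k$ voters provided by $(*)$ are therefore distinct.

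\emph{Step 2: for each $t$, some chain $N_t$ of type $t$ is ranked increasingly by exactly one voter~$v_t$.} Among the $k2^k$ chains of type~$t$, there are $k$ that are ranked increasingly by the same set $S$ of voters. Call them $M_1,\dots,M_k$, in the order of the list. Some placement puts, for every $u$, all blocks of $\D_u$ between two members of $M_u$. Applying $(*)$ to an alternative of the corresponding copy gives distinct voters $w_1,\dots,w_k$, where $w_u$ ranks two members of $M_u$ as $F_u$ does. By (i), $w_u$ ranks all of $M_u$ as $F_u$ does, which is increasingly if and only if $u=t$. Since $w_1,\dots,w_k$ are all the voters, $S=\{w_t\}$. Take $N_t=M_1$ and $v_t=w_t$.

\emph{Step 3: choosing the copy.} The chains $N_1,\dots,N_k$ appear in this order in the list. Let $p_{t,0},\dots,p_{t,K}$ be the members of $N_t$ in increasing order, which is also their order in~$F_t$. Choose a placement that puts the $l$-th block of $\D_t$ between $p_{t,l-1}$ and $p_{t,l}$, for all $t$ and~$l$, and let $y$ belong to its copy. If $y$ lies in the $l$-th block of~$\D_t$, then by $(*)$ some voter ranks $p_{t,l-1},y,p_{t,l}$ in this order. By (i) and Step~2, this voter is~$v_t$. So $v_1,\dots,v_k$ are distinct, and each $v_t$ respects $\D_t$ on this copy. Restricting $R$ to the copy and renaming $v_t$ as $t$ gives the desired profile.
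\end{proof}

\subsection{The Reduction}

Fix $k\ge4$, and let $T$ be the tournament of Section~\ref{sec:construction}, with alternatives $V=X\cup Y$. Let $Z$ be the set of all occurrences, $C_t$ the set of all corners~$c_t$, $A$ the set of all~$a_i$, and $B$ the set of all~$b_i$. Every arc of a key triangle joins two different blocks of
\[
\D=(Z,C_1,C_2,C_3,A,B).
\]
Let $\D_1=\D_2=(V)$ and $\D_3=(Y,X)$, filled up to six blocks with empty sets. For $t\ge4$, let $\D_t$ be $\D$ if $t$ is even and the reverse of $\D$ if $t$ is odd.

Call an arc of $T$ \emph{tight} if it leads from $X$ to~$Y$, from a corner to an occurrence, or from $c_3$ to $c_1$ inside a clause gadget. Every tight arc leads from a later to an earlier block of~$\D$. For odd~$k$, let $G=T$. For even~$k$, let $G$ be $T$ without its tight arcs.

\begin{lemma}\label{lem:padding}
The instance has a satisfying assignment if and only if $G$ is induced by a $k$-voter profile in which each voter $t$ respects~$\D_t$.
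\end{lemma}

\begin{proof}
Given a satisfying assignment, take the three voters constructed in Lemma~\ref{lem:complete}. Let $\pi$ be a ranking that respects $\D$ and sorts $Z$ by clause and, within a clause, as $z_1z_2z_3$. Give voter $t\ge4$ the ranking $\pi$ if $t$ is even and its reverse if $t$ is odd. For odd~$k$, the added voters cancel, and we are done. For even~$k$, they act as a single voter with ranking~$\pi$. Every tight arc has an opponent among the first three voters: voter~$3$, the voter that lifts the occurrence, or the voter given by Observation~\ref{obs:triangle}, respectively. Its total margin is thus $1-1=0$. Arcs of $T$ that $\pi$ supports have positive total margin. These include all arcs with tail in~$Z$, all arcs $a_i\to b_i$, and the arcs $c_1\to c_2$ and $c_2\to c_3$ of each clause gadget. Every remaining arc joins two different variable gadgets or corners of two different clause gadgets. The first three voters all support it, so its total margin is at least $3-1$. Hence the profile induces~$G$.

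Conversely, take a profile as in the statement and an arc of a key triangle. We claim that its margin among voters $1,2,3$ is positive. The arc joins different blocks of~$\D$, so the partitions determine how voters $4,\dots,k$ rank its ends. For odd~$k$, these voters contribute $0$ to its margin, and the claim follows. For even~$k$, they contribute $\pm1$. If the arc is tight, they contribute $-1$ and the total margin is~$0$. Otherwise, the total margin is positive and even, hence at least~$2$. The claim follows in both cases, and Lemma~\ref{lem:sound} yields a satisfying assignment.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:more}]
Theorem~\ref{thm:main} covers $k=3$. For $k\ge4$, Lemmas~\ref{lem:blocks} and~\ref{lem:padding} with $K=6$ turn an instance of Monotone NAE-3SAT, in polynomial time, into a digraph $G^*$ that is $k$-inducible exactly when the instance has a satisfying assignment. For odd~$k$, this digraph is a tournament.
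\end{proof}

\end{document}
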